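\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\smallskip\noindent}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{An elementary reconstruction of isotropic conductivities\\ from potentials with bounded Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Briane: a uniformly continuous gradient field $\nabla u$ in $\RR^d$, which stays away from zero and has a bounded divergence, becomes divergence free after multiplication by a suitable positive conductivity. The original proof rests on the DiPerna--Lions theory. Ours uses the heat kernel, Gronwall's inequality and the classical theory of differential equations. The gradient flow turns out to be unique from every initial point and to obey Liouville's formula, so that the conductivity can be written down and checked directly. The exceptional sets of the original statement disappear in the process.
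\end{abstract}

\section{Introduction}
In an isotropic conductor without sources, Ohm's law and the conservation of charge tie the potential $u$ to the conductivity $\si>0$ through
\begin{equation}\label{cond}
{\rm div}\,(\si\nabla u)=0\quad\mbox{in }\D'(\RR^d).
\end{equation}
A field $\nabla u$ for which such a $\si$ exists is called {\em isotropically realizable}. For given $u$, equation \eqref{cond} is of first order in $\si$, and its characteristics are the solutions of
\begin{equation}\label{flow}
\partial_tX(t,x)=\nabla u\big(X(t,x)\big),\qquad X(0,x)=x.
\end{equation}
Bongiorno and Valente \cite{BoVa} and Richter \cite{Ric} integrated the equation along these curves in bounded domains. In the whole space, Briane, Milton and Treibergs \cite[Theorem~2.15]{BMT} treated potentials of class $C^3$ with a non-vanishing periodic gradient. Their conductivity is
\begin{equation}\label{sigma}
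\si(x):=J\big(\tau(x),x\big),\qquad\mbox{where}\quad J(t,x):=\exp\left(\int_0^t\De u\big(X(s,x)\big)\,ds\right)
\end{equation}
and $\tau(x)$ is the time at which $X(\cdot,x)$ meets the level set $\{u=0\}$. Other classes of regular fields are handled in \cite{Bri19}.

The main theorem of Briane's paper \cite[Theorem~2.1]{Bri} extends the realizability to the potentials $u\in W^{2,1}_{\rm loc}(\RR^d)$ such that
\begin{equation}\label{hyp}
\nabla u\mbox{ is uniformly continuous},\qquad \De u\in L^\infty(\RR^d),\qquad m:=\inf_{\RR^d}|\nabla u|>0,
\end{equation}
and links equation \eqref{cond} to the behavior of $\si$ along the flow. (The same paper contains an independent study of piecewise regular fields, which we do not consider.) The proof in \cite{Bri}, the only one we know of, applies \eqref{sigma} to mollified potentials. The existence and stability theorem of DiPerna and Lions \cite{DiLi} supplies a limit flow, defined almost everywhere. A four-part lemma on the composition of integrable functions with flows, together with the convergence of the hitting times, is used to pass to the limit in the conductivities. The converse part of the theorem requires a separate argument, based on the transport equation and again on \cite{DiLi}.

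In Section~\ref{s.main} we prove the whole theorem without any of these tools. There are three simplifications.
\begin{itemize}
\item Since the field is a gradient, the bound on its divergence almost controls its full derivative. A single application of Gronwall's inequality then gives the uniqueness, the continuity and the approximation of the flow at {\em every} point. This replaces \cite{DiLi}.
\item We obtain Liouville's formula by passing to the limit in a linear identity in which the Laplacian is not composed with a flow. This replaces the composition lemma.
\item Neither $\tau$ nor $\si$ is approximated. We use \eqref{sigma} as it stands, and the existence part of the theorem follows from its converse part.
\end{itemize}

The ingredients have a long history. That a bounded Laplacian yields a log-Lipschitz gradient, hence unique trajectories by Osgood's criterion \cite{Osg}, is familiar from Yudovich's work on the Euler equations \cite{Yud} and from aggregation models \cite{BLL}. Our first two steps are a self-contained version of this fact. Liouville and Reynolds formulas are known for much rougher fields by deeper methods, see \cite{DiLi}, \cite[Section~6]{BoCr} and \cite{Sog}, and also \cite{ANS} for classical flows of non-Lipschitz fields. The third step is the usual relation between invariant measures and divergence free fields, and the fourth is the computation of \cite{BMT}. Our contribution is to observe that \eqref{hyp} falls within the classical theory, and to organize a direct proof which uses none of the results just quoted.

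The last two sections are complements, not needed for the theorem. In Section~\ref{s.all} we show that every conductivity solving \eqref{cond} obeys the same law along the flow. In Section~\ref{s.exa} two examples show why the proof for regular fields does not apply as it stands.

\subsubsection*{Notation}
\begin{itemize}
\item $G_r(x):=(4\pi r)^{-d/2}e^{-|x|^2/(4r)}$, for $r>0$, is the heat kernel.
\item $\nabla^2v$ is the Hessian of $v$, and matrices carry the operator norm.
\item $C_c(O)$ is the space of continuous functions compactly supported in the open set $O$.
\item $|\mu|$ is the total variation of a measure $\mu$. Null sets refer to Lebesgue measure.
\item $c$ stands for various constants depending only on $u$ and $d$.
\end{itemize}

\section{Case where the Laplacian is bounded}\label{s.main}
We fix a bounded Borel representative of the distribution $\De u$, and set $M:=\sup_{\RR^d}|\De u|$. As soon as $X$ is continuous, \eqref{sigma} defines a positive Borel function $J$ on all of $\RR\times\RR^d$.

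\begin{Thm}\label{thm}
Let $u\in C^1(\RR^d)$ satisfy \eqref{hyp}.
\begin{itemize}
\item[$i)$] For every $x\in\RR^d$, problem \eqref{flow} has a unique solution on $\RR$, and the flow $X$ is continuous in $\RR\times\RR^d$.
\item[$ii)$] Equation \eqref{cond} has a positive Borel solution $\si$, with $\si$ and $\si^{-1}$ locally bounded, such that
\begin{equation}\label{law}
\frac{\si(x)}{\si\big(X(t,x)\big)}=\exp\left(\int_0^t\De u\big(X(s,x)\big)\,ds\right)
\end{equation}
for all $t\in\RR$ and all $x\in\RR^d$.
\item[$iii)$] Conversely, let $\si\in L^1_{\rm loc}(\RR^d)$ be positive. If for each $t\in\RR$ equality \eqref{law} holds for $x$ outside a null set $E_t$, then $\si$ solves \eqref{cond}.
\end{itemize}
\end{Thm}

\begin{Rem}
This statement contains \cite[Theorem~2.1]{Bri}. There, the flow is defined for a.e.\ $x$, and \eqref{law} is obtained outside a null set depending on $t$, while the converse assumes $\si\in L^\infty_{\rm loc}(\RR^d)$ and a null set independent of $t$. By $i)$ the flow of \cite{Bri} agrees with ours for a.e.\ $x$. We make no use of the assumption $u\in W^{2,1}_{\rm loc}(\RR^d)$. The choice of the representative of $\De u$ is immaterial, see Remark~\ref{rem.null}.
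\end{Rem}

\noindent{\bf Proof of Theorem~\ref{thm}.} We proceed in four steps.

\step{First}{Regularization by the heat kernel.}
The uniform continuity of $\nabla u$ gives
\begin{equation}\label{growth}
|\nabla u(x)-\nabla u(y)|\le c\,(1+|x-y|),\quad\forall\,x,y\in\RR^d.
\end{equation}
Thus $u$ grows at most quadratically, and $u_r:=G_r*u$ is smooth in $(r,x)$, with $\partial_ru_r=\De u_r=G_r*\De u$. By scaling, the $L^1$ norms of $\nabla G_r$ and $\nabla^2G_r$ are constant multiples of $r^{-1/2}$ and $r^{-1}$. Hence
\[
|\partial_r\nabla u_r|\le c\,r^{-1/2}\quad\mbox{and}\quad|\partial_r\nabla^2u_r|\le c\,r^{-1}\quad\mbox{in }\RR^d.
\]
Moreover, $\nabla u_r=G_r*\nabla u$ tends pointwise to $\nabla u$ as $r\to0$, and
\[
\nabla^2u_1(x)=\int_{\RR^d}\nabla G_1(y)\otimes\big[\nabla u(x-y)-\nabla u(x)\big]\,dy
\]
is bounded by virtue of \eqref{growth}. Integrating the first estimate over $r\in(0,\ep)$ and the second over $r\in(\ep,1)$, we find a constant $L>M$ such that for $0<\ep\le1/2$,
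\begin{equation}\label{key}
|\nabla u_\ep-\nabla u|\le L\sqrt\ep\quad\mbox{and}\quad|\nabla^2u_\ep|\le L\ln(1/\ep)\quad\mbox{in }\RR^d.
\end{equation}
From now on we set $T:=1/(4L)$.

\step{Second}{Proof of $i)$.}
The field $\nabla u_\ep$ is smooth and Lipschitz, so it has a smooth global flow $X_\ep$. By Peano's theorem and the linear growth \eqref{growth}, problem \eqref{flow} has a solution on $\RR$. Let $Y$ be any such solution. By \eqref{key},
\[
\big|Y'(t)-\partial_tX_\ep(t,x)\big|\le L\sqrt\ep+L\ln(1/\ep)\,\big|Y(t)-X_\ep(t,x)\big|,
\]
and Gronwall's inequality yields
\begin{equation}\label{conv}
\big|Y(t)-X_\ep(t,x)\big|\le LT\sqrt\ep\;\ep^{-LT}\le\ep^{1/4}\quad\mbox{for }|t|\le T.
\end{equation}
Letting $\ep\to0$ we see that $x$ determines $Y$ on $[-T,T]$. As the equation is autonomous, two solutions which agree at a time $t_0$ agree on $[t_0-T,t_0+T]$, hence on $\RR$. So $X$ is well defined, and uniqueness implies that for all $s,t,x$,
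\begin{equation}\label{group}
X(s+t,x)=X\big(s,X(t,x)\big).
\end{equation}
By \eqref{conv}, $X_\ep$ converges to $X$ uniformly in $[-T,T]\times\RR^d$. Therefore $X$ is continuous there, and then everywhere by \eqref{group}. This proves $i)$.

Note that $X(t,\cdot)$ is a homeomorphism with inverse $X(-t,\cdot)$, and that \eqref{group} gives
\begin{equation}\label{cocycle}
J(s+t,x)=J(t,x)\,J\big(s,X(t,x)\big).
\end{equation}
The next lemma says that $J$ acts as the Jacobian of the flow. Its proof, which relies only on the two steps above, is given at the end of the section.

\begin{Lem}[Liouville's formula]\label{lem}
For any $t\in\RR$ and any Borel function $g$ which is non-negative or integrable,
\begin{equation}\label{liou}
\int_{\RR^d}g\big(X(t,x)\big)\,J(t,x)\,dx=\int_{\RR^d}g(y)\,dy.
\end{equation}
\end{Lem}

\begin{Rem}\label{rem.null}
If $N$ is a Borel null set, the choice $g=1_N$ shows that $\{x:X(t,x)\in N\}$ is null for each $t$. So the assumption of $iii)$ is not affected by changing $\si$ on $N$. By Fubini's theorem, $\{t:X(t,x)\in N\}$ is null for a.e.\ $x$. So changing $\De u$ on $N$ leaves the whole function $J(\cdot,x)$ unchanged for a.e.\ $x$.
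\end{Rem}

\step{Third}{Proof of $iii)$.}
By Remark~\ref{rem.null} we may take $\si$ Borel. Let $\ph\in C^\infty_c(\RR^d)$. Using \eqref{law}, then \eqref{liou} with $g=\si\ph$, we have for each $t$,
\[
\int_{\RR^d}\si(x)\,\ph\big(X(t,x)\big)\,dx=\int_{\RR^d}(\si\ph)\big(X(t,x)\big)\,J(t,x)\,dx=\int_{\RR^d}\si\ph\,dx.
\]
The time derivative of $\ph(X(t,x))$ is $(\nabla u\cdot\nabla\ph)(X(t,x))$. It is bounded, and for $|t|\le1$ it vanishes when $x$ lies outside the compact set $X([-1,1]\times{\rm supp}\,\ph)$. We can thus differentiate under the first integral at $t=0$. This gives $\int_{\RR^d}\si\,\nabla u\cdot\nabla\ph\,dx=0$, which is \eqref{cond}.

\step{Fourth}{Proof of $ii)$.}
The function $t\mapsto u(X(t,x))$ has derivative $|\nabla u(X(t,x))|^2\ge m^2$, so it has exactly one zero $\tau(x)$. The function $\tau$ is continuous, because the sets
\[
\{\tau<t\}=\big\{u(X(t,\cdot))>0\big\}\quad\mbox{and}\quad\{\tau>t\}=\big\{u(X(t,\cdot))<0\big\}
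\]
are open. Hence $\si(x):=J(\tau(x),x)$ is a positive Borel function, and $|\ln\si|\le M|\tau|$ is locally bounded. By \eqref{group} we have $\tau(X(t,x))=\tau(x)-t$, so that \eqref{cocycle} with $s=\tau(x)-t$ reads
\[
\si(x)=J(t,x)\,\si\big(X(t,x)\big),\quad\forall\,t\in\RR,\ \forall\,x\in\RR^d.
\]
This is \eqref{law}, and \eqref{cond} follows from the third step. \cqfd

\bigskip\noindent{\bf Proof of Lemma~\ref{lem}.}
By \eqref{group} and \eqref{cocycle}, the set of times for which \eqref{liou} holds for all $g\ge0$ is stable under addition. We may therefore assume that $|t|\le T$. Let $\mu_t$ be the image of Lebesgue measure under $X(-t,\cdot)$, and let $\nu_t:=J(t,x)\,dx$. The two sides of \eqref{liou} are the integrals of $g(X(t,\cdot))$ against $\nu_t$ and $\mu_t$, so we have to prove that $\mu_t=\nu_t$.

The Jacobian $J_\ep:=\det D_xX_\ep>0$ of the smooth flow satisfies the classical equation
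\begin{equation}\label{Jep}
J_\ep(t,x)=1+\int_0^t\De u_\ep\big(X_\ep(s,x)\big)\,J_\ep(s,x)\,ds.
\end{equation}
Multiply it by $\ph\in C_c(\RR^d)$ and integrate in $x$. The changes of variables $y=X_\ep(t,x)$ on the left and $y=X_\ep(s,x)$ on the right give
\[
\int_{\RR^d}\ph\big(X_\ep(-t,y)\big)\,dy=\int_{\RR^d}\ph\,dx+\int_0^t\!\int_{\RR^d}\ph\big(X_\ep(-s,y)\big)\,\De u_\ep(y)\,dy\,ds.
\]
By \eqref{conv} the functions $\ph(X_\ep(-s,y))$ converge to $\ph(X(-s,y))$ uniformly in $[-T,T]\times\RR^d$, and they vanish for $y$ outside a fixed compact set. Also $\De u_\ep=G_\ep*\De u$ converges to $\De u$ in $L^1_{\rm loc}(\RR^d)$. So the same identity holds with $X$ and $\De u$. By the definition of $\mu_s$ it can be written
\begin{equation}\label{volt}
\int_{\RR^d}\ph\,d\mu_t=\int_{\RR^d}\ph\,dx+\int_0^t\left(\int_{\RR^d}\ph(x)\,\De u\big(X(s,x)\big)\,d\mu_s(x)\right)ds.
\end{equation}

By its definition, $J(\cdot,x)$ is locally Lipschitz and satisfies \eqref{Jep} without the index $\ep$. Hence, by Fubini's theorem, \eqref{volt} also holds with $\nu$ in place of $\mu$. Fix an open ball $B$ and set
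\[
\delta:=\sup_{|t|\le T}|\mu_t-\nu_t|(B).
\]
This number is finite, since $X([-T,T]\times B)$ is bounded and $J(t,\cdot)\le e^{MT}$. Subtract the two versions of \eqref{volt}, and take the supremum over $\ph\in C_c(B)$ with $|\ph|\le1$, and over $|t|\le T$. We get $\delta\le MT\delta\le\delta/4$. Thus $\delta=0$ for every ball, that is $\mu_t=\nu_t$. \cqfd

\section{Case where the conductivity is given}\label{s.all}
The introduction of \cite{Bri} presents \eqref{law}, up to null sets, as a characterization of all the conductivities associated with $\nabla u$. The estimates \eqref{key} also give this equivalence, in an exact form. The first step below is the classical duality method for the continuity equation (see, {\em e.g.}, \cite{BDRS}). General uniqueness theorems for log-Lipschitz and Osgood fields are due to Bahouri and Chemin \cite{BaCh} and to Ambrosio and Bernard \cite{AmBe}.

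\begin{Pro}\label{pro}
Let $u\in C^1(\RR^d)$ satisfy \eqref{hyp}. A positive function $\si\in L^1_{\rm loc}(\RR^d)$ solves \eqref{cond} if and only if it has a positive representative satisfying \eqref{law} for all $t\in\RR$ and all $x\in\RR^d$.
\end{Pro}

\noindent{\bf Proof of Proposition~\ref{pro}.}
The condition is sufficient by Theorem~\ref{thm}~$iii)$. For the necessity, let $\si$ be a positive Borel solution of \eqref{cond}, and set $F(t,x):=\si(X(t,x))\,J(t,x)$.

\step{First}{For each $t$, $F(t,\cdot)=\si$ almost everywhere.}
Let $\ph\in C^\infty_c(\RR^d)$ and $\ph_\ep(t,x):=\ph(X_\ep(t,x))$ for $|t|\le T$. These smooth functions are supported in a fixed compact set. The group law of $X_\ep$ gives $\partial_t\ph_\ep=\nabla u_\ep\cdot\nabla\ph_\ep$, while \eqref{key} and Gronwall's inequality give $|D_xX_\ep|\le\ep^{-1/4}$. Testing \eqref{cond} with $\ph_\ep(t,\cdot)$ we obtain, uniformly for $|t|\le T$,
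\[
\frac{d}{dt}\int_{\RR^d}\si\,\ph_\ep\,dx=\int_{\RR^d}\si\,(\nabla u_\ep-\nabla u)\cdot\nabla\ph_\ep\,dx=O(\ep^{1/4}).
\]
Integrating in time and letting $\ep\to0$, we see that $X(t,\cdot)$ maps the measure $\si\,dx$ to itself for $|t|\le T$, hence for all $t$. By Lemma~\ref{lem} this homeomorphism also maps $F(t,x)\,dx$ to $\si\,dx$. So these two measures are equal.

\step{Second}{Choice of the representative.}
Let $A$ be the set of the points $x$ for which $F(\cdot,x)$ is a.e.\ equal to a positive constant, and call this constant $\tilde\si(x)$. By the first step and Fubini's theorem, a.e.\ $x$ belongs to $A$ and satisfies $\tilde\si(x)=\si(x)$. By \eqref{group} and \eqref{cocycle},
\[
F(s+t,x)=J(t,x)\,F\big(s,X(t,x)\big).
\]
Hence $A$ is invariant under the flow, and $\tilde\si$ satisfies \eqref{law} in $\RR\times A$. On the invariant null set $\RR^d\setminus A$ it remains to put $\tilde\si(x):=J(\tau(x),x)$. \cqfd

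\section{Examples}\label{s.exa}
\subsection{Example 1}
Assumption \eqref{hyp} does not allow one to apply the Cauchy--Lipschitz theorem. In $\RR^2$, the classical function $v(x):=x_1x_2\ln|x|$ is of class $C^1$, and $\De v=4x_1x_2/|x|^2$ is bounded. Let $\chi\in C^\infty_c(\RR^2)$ be equal to $1$ near the origin. For small $a>0$ the potential $u:=x_1+a\chi v$ satisfies \eqref{hyp}. However, near $x_1=0$ the derivative $\partial_2u(x_1,0)=a\,x_1\ln|x_1|$ is not Lipschitz. In particular the logarithm in \eqref{key} cannot be dropped.

\subsection{Example 2}
There may be no continuous conductivity. The potential $u(x):=x_1+\frac12\max(x_2,0)^2$ satisfies \eqref{hyp} in $\RR^2$, and we have
\[
\left\{\begin{array}{lll}
X(t,x)=(x_1+t,\,e^tx_2), & J(t,x)=e^t & \mbox{if }x_2>0,\\[3pt]
X(t,x)=(x_1+t,\,x_2), & J(t,x)=1 & \mbox{if }x_2<0.
\end{array}\right.
\]
By Theorem~\ref{thm}~$iii)$, the function equal to $e^{-x_1}$ for $x_2>0$ and to $1$ elsewhere solves \eqref{cond}. By Proposition~\ref{pro}, a positive continuous solution would satisfy \eqref{law} in both open half-planes. Taking $t=1$ and letting $x\to0$ from either side, the ratio $\si(0,0)/\si(1,0)$ would be equal both to $e$ and to $1$.

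\end{document}
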